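# Counting Answer Sets in Time Factorial in the Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a normal logic program of treewidth k has an answer set can be decided in time 2^{O(k log k)}·poly(n). The best known general bound for *counting* its answer sets is doubly exponential in k. We close this gap. Given a tree decomposition of width k, we compute the weighted count and the marginals of all atoms with k!·2^{O(k)}·n operations. Under the Strong Exponential Time Hypothesis, even existence cannot be decided in time (k!)^{1−ε}·poly(n). We also give a polynomial-time bijective reduction to SAT of treewidth O(k log k), and a counting theorem for parity games with uncertain edges. Our starting point is the idea of Nakamura and Nishino of sharing reachability configurations among all targets.

## 1. Introduction

A *normal program* Π is a finite set of rules r of the form

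  head(r) ← pos(r), not neg(r),

where head(r) is an atom and pos(r), neg(r) are sets of atoms. For a set M of atoms, the *reduct* Π^M consists of the rules head(r) ← pos(r) with neg(r) ∩ M = ∅. The set M is an *answer set* if it is the least set closed under Π^M.

We also allow *constraints*, which are rules without a head and forbid their body. They are simulated by one fresh atom f, used as the head and added to the negative body. This increases the widths below by at most one.

The *primal graph* joins two atoms that occur in a common rule. The *incidence graph* joins each rule to its atoms.

Give each atom a two weights ω(a,0), ω(a,1) in a commutative semiring, and let ω(M) = ∏_a ω(a,[a∈M]). The counting problem asks for

  Z = Σ_M ω(M)  and the marginals  Z_a = Σ_{M∋a} ω(M),

where M ranges over the answer sets. It includes exact inference in ground probabilistic logic programs with recursion.

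### Previous results

- **Counting.** The algorithms of Jakl, Pichler and Woltran [1] and of Fichte, Hecher, Morak and Woltran [2] use 2^{2^{O(k)}}·n operations. To our knowledge, this is the best bound in terms of treewidth alone, even for normal programs.
- **Deciding.** Fichte and Hecher [3] decide existence in time 2^{O(k log k)}·poly(n). Hecher [4] rules out 2^{o(k log k)}·poly(n) under the Exponential Time Hypothesis (ETH). The algorithm guesses derivation orders. An answer set can have many of these, so the algorithm does not count.
- **Reducing to SAT.** Hecher [4] gives a reduction of treewidth O(k log k) that is not bijective. He also gives one of treewidth O(k²) that is bijective for a subclass of programs. The guarantees of the counting encodings in [5, 6] depend on additional measures of the program's cycles.

These results leave open whether counting is inherently harder than deciding as a function of k. They also leave open whether all normal programs have bijective SAT encodings of treewidth O(k log k).

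### New results

Throughout, a tree decomposition of width k ≥ 2 is part of the input, and n is the total input size. "Operations" are word operations and semiring operations. Unweighted counts have O(n) bits, so their arithmetic costs only a polynomial factor. Logarithms are binary.

**Theorem 1.** Let Π be a normal program.

- **(a)** Given a width-k decomposition of the incidence graph, Z and all Z_a can be computed with 2^{O(k log k)}·n operations in total.
- **(b)** Given a width-k decomposition of the primal graph, k!·2^{O(k)}·n operations suffice.
- **(c)** In the setting of (b), one can construct in polynomial time a CNF formula of primal treewidth O(k log k) such that restriction to the atoms is a bijection from its models to the answer sets of Π.

**Theorem 2.** Assume the Strong Exponential Time Hypothesis (SETH). For no ε > 0 can the existence of an answer set of a normal program be decided in time 2^{(1−ε)k log k}·poly(n), even given a path decomposition of the primal graph of width k.

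Under SETH, the optimal dependence on the primal width is therefore 2^{(1±o(1))k log k} for both counting and deciding. Theorem 2 sharpens the lower bound of [4] by determining the constant in the exponent.

Theorem 1(a) follows from a result on parity games, which express nested least and greatest fixed points. A *parity game* is a directed multigraph (V,E), possibly with loops. Each vertex is owned by player 0 or player 1, and each edge has a priority p(e) ∈ {1,…,d}. The owner of the current vertex chooses the next edge, and a player who cannot move loses. An infinite play is won by player i if the largest priority occurring infinitely often is congruent to i modulo 2.

**Theorem 3.** Suppose the edges of a parity game are present independently with given probabilities, and a width-k decomposition of the underlying undirected graph is given. The probabilities that player 0 wins from v, for all vertices v, can be computed with (kd)^{O(k)}·n operations in total.

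### The idea

Nakamura and Nishino [7] compute all reachability probabilities in an uncertain digraph of pathwidth k with 2^{O(k²)}·n operations. An extension to treewidth and greedy influence maximization appears in [8]. The method of [7] rests on two observations:

1. Two targets behind a separator are interchangeable if the same separator vertices reach them. One anonymous representative can stand for both. This is their "lower level equivalence".
2. One target-independent family of separator states, evaluated from both sides, serves all targets.

Their states record the whole effect of the processed part on the separator. For programs this is too much. Each family 𝓕 of ⌊k/2⌋-subsets of k atoms gives a program {z ← A : A ∈ 𝓕}, and adding suitable facts distinguishes any two of these. So there are doubly exponentially many effects.

We apply their observations to a *certificate* instead. Exponential edge weights single out one optimal forest of derivations. Verifying its optimality requires a comparison of two long paths at every edge. By observation 1, all these comparisons can be made from O(k) anonymous representatives per separator. Observation 2 then gives all marginals. This proves Theorem 3 and Theorem 1(a) in Sections 3 and 4. Section 5 obtains the sharp constant with a second kind of state, based on crossing sequences.

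Several ingredients come from elsewhere. Unique certificates for parity games are due to Jurdziński [9], lexicographic path valuations are used by Vöge and Jurdziński [10], and our fixed-point equations are those of energy games [11]. Crossing sequences are classical [12], and related constructions of unambiguous automata appear in [13, 14]. The lower bound uses the column layout of [15] and the idea of encoding assignments by derivation orders [16].

## 2. Local systems

Let (T,(B_t)) be a rooted tree decomposition. Let X_t be the intersection of B_t with the parent's bag, and let X_t = ∅ at the root. A vertex that occurs in bags both inside and outside the subtree of t lies in X_t. Each vertex lies in B_t∖X_t for exactly one node t, its *top node*.

By duplicating bags, we arrange that each node has at most two children. We also assign each game edge to a node whose bag contains its ends, with at most one edge per node. For primal decompositions we do the same with rules. This takes poly(k)·n time and leaves O(n) nodes.

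A *local system* gives each node t a list of *rows*. Each row specifies a *label* for every tree edge at t. A *solution* chooses one row per node so that the two ends of each tree edge agree on its label. Each Boolean output variable is *read* from the row at one designated node. The weight of a solution is the product of the weights of its output values.

**Lemma 4.** Suppose each node has at most K rows and reads O(k) variables, and labels have poly(k) words. Then the total weight of all solutions, and for every variable the total weight of the solutions making it true, can be computed with poly(k)·K log(2K)·|T| operations.

*Proof.* Match equal labels by sorting. Let the weight of a row be the product of the weights of the values read from it.

For a label λ on the edge above t, let in_t(λ) be the total weight of the consistent choices of rows in the subtree of t that use λ. Define out_t(λ) in the same way for the remaining nodes. At the root, use one dummy label with out = 1.

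For a row at t, form the product of its weight, the out-value of its upper label, and the in-values of its lower labels. This is the total weight of the solutions using that row. Summing the products with the out-factor omitted, grouped by upper label, gives in_t. Summing them with the factor of a child s omitted, grouped by the label towards s, gives out_s.

So one upward and one downward pass compute all these values. Each requested total is a sum of row products at a single node. ∎

This is the tree version of the evaluation in [7]. It remains to build small local systems that have exactly one solution for each object to be counted.

## 3. Parity games with uncertain edges

For a *scenario* S ⊆ E, let win_S(v) be the winner from v in the game (V,S). We use positional determinacy [17]: every vertex has a winner, and each player has one positional strategy that wins from all vertices won by that player.

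**Proposition 5.** In time (kd)^{O(k)}·n one can build a local system with (kd)^{O(k)} rows per node and the following properties. A row at t specifies a colour in {0,1} for each vertex of B_t, and whether the edge assigned to t is present. For every scenario S, exactly one solution has S as its set of present edges. The colours in that solution are given by win_S.

Theorem 3 follows from Lemma 4. Read the presence of each edge at its node, weighted by its probability. Read the colour of each vertex at its top node, with weight 1.

### 3.1 A unique certificate

Order the edges by the postorder of their nodes, and call this the *position order*. The set E_t of edges assigned within the subtree of t is an interval in this order.

Now sort the edges by priority, breaking ties by position. Let ρ(e) ∈ {1,…,|E|} be the resulting *rank*.

Fix a colouring c: V → {0,1}. An edge e = (v,u) is *internal* if c(v) = c(u). Its *gain* is

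  g(e) = −2^{ρ(e)} if p(e) ≡ c(v) (mod 2),  and g(e) = +2^{ρ(e)} otherwise.

The gain of an edge set is the sum of the gains of its edges. A sum of signed distinct powers of two has the sign of its largest term. Hence:

- Distinct edge sets have distinct gains.
- A simple cycle within colour i has nonzero gain. The gain is negative exactly when the largest priority on the cycle has parity i.

A *forest* is an edge set with no directed cycle and with out-degree at most one at every vertex. For a forest F, let P_F(v) be the edge set of the maximal F-path from v. Put

  x(v) = g(P_F(v)),  and δ(e) = g(e) + x(u) − x(v) for internal e = (v,u).

A *certificate* for S is a pair (c,F), where F ⊆ S is a forest of internal edges and every vertex v satisfies the following.

- **(C1)** x(v) ≥ 0.
- **(C2)** If the owner of v is not c(v), then every edge e ∈ S leaving v is internal and has δ(e) ≤ 0.
- **(C3)** If the owner of v is c(v) and x(v) > 0, then every internal edge e ∈ S leaving v has δ(e) ≥ 0.
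- **(C4)** If the owner of v is c(v), then some internal edge e ∈ S leaving v has δ(e) ≤ 0.

**Lemma 6.** Every scenario S has exactly one certificate, and its colouring is win_S.

*Proof.* **The colouring is forced.** Let (c,F) be a certificate. Starting in colour i, let player i always choose an edge given by (C4). By (C2), the play stays in colour i and uses only edges with δ ≤ 0. Player i is never stuck.

On a simple cycle of such edges, the gain equals the sum of the δ-values. It is therefore negative, and the largest priority on the cycle has parity i. In an infinite play, the edges used infinitely often form a union of such cycles. So player i wins, and c = win_S.

**A fixed-point equation.** Now fix c = win_S. If the owner of v is not c(v), all S-edges leaving v are internal. Otherwise at least one is. For y ∈ ℝ^V define

  Γ(y)(v) = max{ 0, opt_{e=(v,u)} (g(e) + y(u)) }.

Here e ranges over the internal edges of S leaving v. The operator opt is min if the owner of v is c(v), and max otherwise, with max ∅ = −∞.

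The iterates Γ^j(0) are integral and nondecreasing in j. By induction on j, the value Γ^j(0)(v) is at most the supremum of the gains of the finite, possibly empty, walks from v that follow the positional winning strategy of c(v). All simple cycles on such walks have negative gain, so this supremum is less than 2^{|E|+1}. Thus Γ has a fixed point.

Suppose y and z are fixed points with Δ = max_v (y(v) − z(v)) > 0. Let v attain this maximum. Then y(v) > 0. Choose e = (v,u) optimal for z if opt is min, and optimal for y if opt is max. In both cases,

  y(v) ≤ g(e) + y(u)  and  z(v) ≥ g(e) + z(u).

So u also attains Δ, and both inequalities are equalities. Repeating this step produces a simple cycle of gain zero, which is impossible. Hence the fixed point is unique.

**Uniqueness of F.** In a certificate, every v with x(v) > 0 has an outgoing F-edge, and that edge has δ = 0. Together with (C1)–(C4), this gives Γ(x) = x. So x is determined. Distinct edge sets have distinct gains, so x determines every P_F(v), and hence F.

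**Existence of F.** Let y be the fixed point. Put into F one optimal edge leaving each v with y(v) > 0. A cycle in F would have gain zero, so F is a forest. Maximal F-paths end where y = 0, so telescoping gives x = y. Conditions (C1)–(C4) now follow from Γ(x) = x. ∎

### 3.2 Shared configurations

The values x(v) can have about |E| bits, so we cannot store them in states. We need only the signs of x and δ.

Let A be a forest and X ⊆ V. The *column* of an edge e ∈ A over X is

  {v ∈ X : e ∈ P_A(v)}.

Following [7], we treat edges with the same column as interchangeable. For each nonempty column we keep just the highest-ranked edge with that column, its *representative*. The *configuration* conf(A,X) consists of:

- the relation R of all pairs (v,u) ∈ X² such that A contains a nonempty path from v to u;
- a word listing the pairs (column, priority) of the representatives, in position order.

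The identities of the representatives are not stored. Their ranks can still be compared, using their priorities and their places in the word.

**Lemma 7.** For |X| ≤ k+1, all configurations over X belong to a set of size (kd)^{O(k)} that can be listed in time (kd)^{O(k)}.

*Proof.* The relation R is the transitive closure of the partial function sending v to the next vertex of X on its path. This leaves at most (k+2)^{k+1} possibilities.

If the columns of e and e′ share a vertex, then both edges lie on the path from that vertex, say with e first. Every maximal path through e continues through e′, so the column of e is contained in that of e′. The nonempty columns therefore form a laminar family, which has at most 2|X| members.

To specify the word, give for each v ∈ X the place of the smallest column containing v, if any. For each column, give its priority and the place of its parent in the laminar family, if any. This is O(k) choices with O(kd) options each. ∎

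**Lemma 8 (gluing).** Let A_1,…,A_q be edge-disjoint forests, and let Y_1,…,Y_q ⊆ B ⊆ V. Assume that a vertex incident with A_i lies in Y_i whenever it lies in B or is incident with another A_j. Assume also that A = ⋃A_i has out-degree at most one. Let R be the transitive closure of the union of the relations in the configurations conf(A_i,Y_i).

1. R is the relation of reachability by nonempty A-paths on B, and A is a forest if and only if R is irreflexive.
2. Suppose A is a forest. If e has column C over Y_i in A_i, then its column over B in A is C ∪ {v ∈ B : vRu for some u ∈ C}.

*Proof.* Cut a path or cycle at its vertices in B. Consecutive edges from different forests meet in B, so each piece lies in a single A_i. Its ends in B lie in Y_i. A cycle of A must use two of the forests, so it meets B. This proves statement 1.

For statement 2, consider a path from v ∈ B whose last edge is e. Let u be its last vertex in B up to and including the tail of e. The part from u through e lies in A_i, so u ∈ C. Moreover v = u or vRu. The reverse inclusion is immediate. ∎

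Suppose we also know how the words of the A_i interleave in position order. Merge them and update each column by statement 2. Call the result the *glued list*. The new column of an edge of A_i depends only on its old column, and an empty column stays empty. Therefore:

> (∗) For every edge of A with nonempty column over B, the glued list has an entry with the same column and at least the same rank. Every entry comes from an edge of A.

By (∗), we can compute conf(A,X) for any X ⊆ B. Restrict R and the columns to X, delete entries with empty column, and keep the highest-ranked entry for each remaining column.

For a forest F and a node t, define the *inner* and *outer* configurations

  I_t = conf(F ∩ E_t, X_t),  O_t = conf(F∖E_t, X_t).

In the word of O_t we insert a marker □. It separates the edges whose nodes precede the subtree of t in postorder from those whose nodes follow it. The marker does not affect the bound in Lemma 7.

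Let t have children t_1, t_2, in postorder, and assigned edge e_t. Missing objects are simply omitted below. Then F splits into four parts:

| Part | Boundary |
|---|---|
| F∖E_t | X_t |
| F ∩ E_{t_1} | X_{t_1} |
| F ∩ E_{t_2} | X_{t_2} |
| F ∩ {e_t} | B_t |

Every subfamily of these parts satisfies the hypotheses of Lemma 8 with B = B_t. The interleaving is known: the last three parts occupy the place of □, in the order shown. So gluing computes

- I_t from I_{t_1}, I_{t_2} and F ∩ {e_t};
- O_{t_1} from O_t, I_{t_2} and F ∩ {e_t}, with the new marker in the place of the omitted part, and likewise O_{t_2};
- the glued list L_t of all four parts, together with the place of e_t in it, whether or not e_t ∈ F.

**Lemma 9.** Let F be a forest of internal edges. From L_t, the place of e_t, the colours on B_t and the bit [e_t ∈ F], one can compute the sign of x(v) for every v ∈ B_t. If e_t is internal, one can also compute the sign of δ(e_t).

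*Proof.* The path P_F(v) stays in colour c(v), so the sign of each gain on it is determined by the priority. If the path is empty, then x(v) = 0. Otherwise x(v) has the sign of the gain of its highest-ranked edge. By (∗), this edge is the highest-ranked entry of L_t whose column contains v.

Let e_t = (v,u) be internal. If e_t ∈ F, then δ(e_t) = 0. Otherwise

  δ(e_t) = g(e_t) + g(P_F(u)∖P_F(v)) − g(P_F(v)∖P_F(u)).

This is a sum of signed distinct powers of two. By (∗), its largest term comes either from e_t or from the highest-ranked entry of L_t whose column contains exactly one of u and v. Priorities and places tell us which, and the sign of that term is known. ∎

### 3.3 Proof of Proposition 5

The label above a node s consists of a colouring of X_s, candidate configurations I_s and O_s from Lemma 7, and two bits for each v ∈ X_s. The intended meanings of the bits are:

- used_s(v): some edge of F ∩ E_s leaves v;
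- good_s(v): some internal edge e ∈ S ∩ E_s with δ(e) ≤ 0 leaves v.

The root has a fixed dummy label, whose inner word is empty and whose outer word is □.

A row at t consists of a colouring of B_t, labels above t and above its children that agree with this colouring, and the bits [e_t ∈ S] and [e_t ∈ F]. We keep the row if it passes the following tests.

1. If e_t ∈ F, then e_t is in S, is internal, and is not a loop.
2. For each v ∈ B_t, at most one of the three sources (the two children and e_t) reports an F-edge leaving v. On X_t, the bit used_t is the disjunction of these reports.
3. Gluing I_{t_1}, I_{t_2} and F ∩ {e_t} gives an irreflexive relation on B_t. The configurations I_t, O_{t_1} and O_{t_2} equal the results of gluing described above.
4. With signs computed as in Lemma 9, condition (C1) holds on B_t, and e_t violates neither (C2) nor (C3).
5. For v ∈ B_t, take the disjunction of the children's good-bits for v and the corresponding statement about e_t. If v ∈ X_t, this equals good_t(v). If v ∉ X_t and the owner of v is c(v), it is true.

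By Lemma 7 there are (kd)^{O(k)} candidate rows. Each is tested with poly(k) operations.

Consider a solution. It defines a colouring c and edge sets F ⊆ S. By tests 1 and 2 and induction from the leaves, F consists of internal edges, the used-bits are correct, and F has out-degree at most one.

By test 3, Lemma 8 and a second induction from the leaves, each F ∩ E_t is a forest with configuration I_t. In particular, F is a forest. Induction from the root now shows that each O_t is correct.

Hence all computed signs are correct, and so are all good-bits. Test 4 gives (C1)–(C3). Test 5, at the top node of each vertex, gives (C4). Thus (c,F) is a certificate for S, and (S,c,F) determines the entire solution.

Conversely, a certificate together with its true labels passes all tests. Lemma 6 completes the proof. ∎

## 4. Proof of Theorem 1(a)

Build a game with a vertex a of player 0 and a vertex ā of player 1 for each atom a. Add a vertex r of player 1 for each rule r. The *mandatory* edges are

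  head(r) → r,  r → b for b ∈ pos(r),  r → b̄ for b ∈ neg(r).

Each ā also has an optional loop. All priorities are 1. Adding ā to every bag that contains a turns the incidence decomposition into a decomposition of this game of width at most 2k+1.

For a set M of atoms, let S_M consist of the mandatory edges and the loops at ā for a ∈ M. Player 0 wins exactly by forcing player 1 to get stuck. So the winning region of player 0 in S_M is the least set that

- contains ā for all a ∉ M;
- contains a rule whenever it contains all successors of that rule;
- contains an atom whenever it contains a rule with that head.

The atoms in this region form the least set closed under Π^M.

Take the local system of Proposition 5. Delete all rows that omit a mandatory edge. The bag of the node holding the loop at ā also contains a. At this node, keep only the rows in which the loop is present if and only if a has colour 0, and read a as true when the loop is present.

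The remaining solutions correspond bijectively to the sets M that equal the least set closed under Π^M. These are the answer sets. Lemma 4 finishes the proof. ∎

## 5. The factorial upper bound

We now use a primal decomposition. The state at a separator will record the messages that cross it in one fixed evaluation of the reduct.

### 5.1 The evaluation procedure

Fix a set M of atoms. Each node t maintains a set K_t ⊆ B_t, initially empty. When t receives a *request* Q ⊆ X_t, it adds Q to K_t. It then repeatedly performs the first applicable step below.

1. If the rule r assigned to t satisfies neg(r) ∩ M = ∅, pos(r) ⊆ K_t and head(r) ∉ K_t, add head(r) to K_t.
2. Take the first child s that has never been asked, or whose last reply differs from K_t ∩ X_s. Send it the request K_t ∩ X_s. Receive a *reply* A with K_t ∩ X_s ⊆ A ⊆ X_s, and add A to K_t.

When neither step applies, t replies K_t ∩ X_t.

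A *run* of t is a complete execution on a nonempty sequence of requests, in which each request after the first strictly contains the previous reply of t. In a run, the children's replies may be any sets allowed by step 2. The possible runs depend on M only through M ∩ B_t. A run of the root has the single request ∅.

Immediately after a child s replies, its reply equals K_t ∩ X_s. So the next request to s strictly contains that reply. Hence at most k+2 requests cross any tree edge, and every run has O(k) steps.

Call a family of runs, one for each node, *consistent* if the two ends of each tree edge record the same sequence of requests and replies.

**Lemma 10.** For each M there is exactly one consistent family of runs. Its final sets are K_t = U ∩ B_t, where U is the least set closed under Π^M.

*Proof.* Let H_t be the reduct of the rules assigned within the subtree of t. Let cl_t(Q) be the least superset of Q closed under H_t.

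We claim that, in any consistent family, t replies to each request Q with cl_t(Q) ∩ X_t. We use induction from the leaves. Consider the moment when t replies to Q.

All earlier requests to t are subsets of Q, and the children reply as claimed. Induction over the steps of the run therefore gives K_t ⊆ cl_t(Q).

For each child s, let Q_s be the last request sent to s. Since step 2 does not apply, cl_s(Q_s) ∩ X_s = K_t ∩ X_s. Put

  W = K_t ∪ ⋃_s cl_s(Q_s).

By the separator property, W ∩ B_t = K_t, and W restricted to the bags in the subtree of s equals cl_s(Q_s). Since step 1 does not apply either, W is closed under H_t. It contains Q, so cl_t(Q) ∩ B_t ⊆ K_t. This proves the claim.

By the claim, the run of a node is determined by its sequence of requests. That run determines the request sequences of its children. So there is at most one consistent family. Executing the procedure recursively from the root produces one.

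At the end of this execution, K_t and K_s agree on X_s for every child s of t. The final sets are therefore the restrictions of their union to the bags. This union is closed under Π^M, because step 1 applies nowhere. It is contained in U, because the execution only fires rules of Π^M and copies atoms already derived. So it equals U. ∎

### 5.2 Proof of Theorem 1(b)

A row at t consists of a set M_t ⊆ B_t and a run, taken with M ∩ B_t = M_t, that ends with K_t = M_t. The label of a tree edge consists of the restriction of M_t to its separator and the sequence of messages crossing it. Each atom is read from M_t at its top node. By Lemma 10, the solutions correspond bijectively to the answer sets.

There are five types of step: receive a request, fire the rule, consult the first child, consult the second child, and reply. A row is determined by its sequence of step types and by the step at which each atom enters K_t, if it does. Indeed, every message is the restriction of K_t to a separator just before or just after a step, and M_t is the final K_t.

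These data are specified by:

- an ordering of B_t, with at most (k+1)! choices;
- the step types, with 2^{O(k)} choices;
- the number of atoms added at each step.

The last item is a sequence of O(k) nonnegative integers with sum at most k+1, so it has 2^{O(k)} choices. Thus there are k!·2^{O(k)} rows. We can list them within the same bound by trying all specifications and removing invalid and duplicate ones. Lemma 4 finishes the proof. ∎

### 5.3 Proof of Theorem 1(c)

Encode a row by its step types, padded to a fixed length, and by the entry time of each atom of the bag, with 0 meaning "never". Each row has exactly one code, of length O(k log k).

Use Boolean variables for the atoms and for the code at each node. At a node t we must check three things:

- its code describes a row;
- this row agrees with the parent's row on their common label;
- the atoms read at t have the values stated by the row.

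Replaying the run and comparing messages one at a time does this deterministically, in poly(k) time and O(k log k) space. The computation tableau is a layered Boolean circuit of bounded fan-in, size poly(k) and width O(k log k).

Introduce a variable for each gate, with clauses equating it to the gate's function of its inputs. Require the output to be true. Gate values are determined by the inputs, so the models of the resulting formula correspond bijectively to the solutions, and hence to the answer sets.

For a tree decomposition, let the bag at t contain the codes of t and its parent and the atoms read at t. Attach a path of bags, each containing these variables and two consecutive layers of the circuit. The width is O(k log k), and the construction takes polynomial time. ∎

### 5.4 A consequence for influence spread

**Corollary 11.** Given a digraph with independent edge probabilities, a seed set and a tree decomposition of width k, the probabilities that v is reachable from the seeds, for all v, can be computed with k!·2^{O(k)}·n operations.

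*Proof.* Make each seed a fact. For each edge e = (u,v), add the rules

  y_e ← not y′_e,  y′_e ← not y_e,  v ← u, y_e.

Give y_e the weights Pr(e present) and Pr(e absent), and let all other weights be 1. Each edge subset gives exactly one answer set, and that set contains v exactly when v is reachable. Attaching the bags {u,v,y_e} and {y_e,y′_e} keeps the width at most k. Apply Theorem 1(b). ∎

This lowers the dependence on the width in [7] from 2^{O(k²)} to 2^{(1+o(1))k log k}.

## 6. Proof of Theorem 2

SETH states that for every η > 0 there is a q such that q-SAT on N variables cannot be solved in time O(2^{(1−η)N}).

Fix q, and take a q-CNF formula with N variables and distinct clauses C_1,…,C_m. Then m = poly(N). For large N put

  s = ⌈N/log³N⌉,  h = ⌊2 log(s!)⌋,  ℓ = ⌈N/h⌉.

Split the variables into ℓ groups of size at most h.

An *alternating order* is a linear order of the symbols a_1,…,a_s,b_1,…,b_s in which a-symbols and b-symbols alternate, starting with an a-symbol. There are (s!)² ≥ 2^h such orders. For each group, fix an injection α ↦ π_α from its assignments to alternating orders.

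**The program.** There is one column for each j ∈ {1,…,m}. For every variable z, add *choice atoms* z^j and z̄^j, with the rules

  z^j ← not z̄^j,  z̄^j ← not z^j.

Add a constraint forbidding the assignment chosen in column j from falsifying C_j.

For each group i, column j and symbol σ, add a *wire atom* σ^{i,j} and a constraint requiring it to be true. For every assignment α of group i, add a rule with head σ^{i,j} and empty negative body. Its positive body consists of:

- the choice atoms of column j that express α;
- τ^{i,j}, where τ is the immediate predecessor of σ in π_α, if there is one;
- σ^{i,j−1}, if σ is an a-symbol and j > 1;
- σ^{i,j+1}, if σ is a b-symbol and j < m.

**Correctness.** The choice atoms select an assignment α_{i,j} for each group and column. For each wire atom, exactly one rule matches this selection. So all wire atoms are derivable exactly when the dependencies of the selected rules are acyclic. We claim that this holds exactly when α_{i,j} is independent of j for every i. Fix a group and omit its index.

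Suppose all α_j equal α. Order the wire atoms by the place of their symbol in π_α. Break ties by increasing j for a-symbols and by decreasing j for b-symbols. Every wire atom in the body of a selected rule then precedes the head, so the dependencies are acyclic.

Conversely, let < be a linear order of the wire atoms in which bodies precede heads. On column j it induces π_{α_j}. Define

  D_j = {(u,v) : b_v^j < a_u^j}.

If (u,v) ∈ D_j and j < m, then

  b_v^{j+1} < b_v^j < a_u^j < a_u^{j+1}.

Hence D_j ⊆ D_{j+1}. Every alternating order gives |D_j| = s(s−1)/2, so all the D_j are equal.

The set D_j determines the alternating order. The r-th a-symbol has exactly r−1 b-symbols before it, and the r-th b-symbol has exactly s−r a-symbols after it. Since α ↦ π_α is injective, all α_j are equal. This proves the claim.

The answer sets therefore correspond bijectively to the satisfying assignments.

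**Width.** Let block (j,i) consist of the choice rules, wire rules and wire constraints of group i in column j. Order the blocks lexicographically and make one bag per block. Keep each atom from the first to the last block that mentions it. In addition, keep the column-j choice atoms of the variables of C_j throughout column j, and keep the atom f used for constraints in every bag. This is a path decomposition of the primal graph.

The wire atoms mentioned in block (j,i) are among

  a_u^{i,j−1}, a_u^{i,j}, b_u^{i,j}, b_u^{i,j+1}  (1 ≤ u ≤ s).

Only a_u^{i,j} and b_u^{i,j+1} persist until the next block of group i. So a bag contains at most 4s wire atoms of the current group and at most 2s of each other group. Thus

  k ≤ 2s(ℓ+1) + 2h + 2q.

By Stirling's formula, h = (2+o(1))·s log N = O(N/log²N). It follows that k ≤ (1+o(1))·N/log N, and hence k log k ≤ (1+o(1))·N.

The program and its decomposition have size 2^h·poly(N) = 2^{o(N)}, and can be built in time 2^{o(N)}. An algorithm running in time 2^{(1−ε)k log k}·poly(n), with 0 < ε < 1, would therefore solve q-SAT in time 2^{(1−ε+o(1))N} for every fixed q. This contradicts SETH. ∎
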